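\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\BRD}{\mathsf{BRD}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Critical Window for Best-Response Dynamics\\ in Random Games with Correlated Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games with a fixed number $N\ge2$ of players, a large number $K$ of actions each, and payoff vectors that are i.i.d.\ across action profiles.
In the model of Mimun, Quattropani, and Scarsini, the payoffs at a profile coincide with probability $p$ and are otherwise independent.
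For $N=2$, those authors proved that best response dynamics finds a pure Nash equilibrium with high probability if $p=K^{-o(1)}$.
We prove that, for every $N$, this happens if and only if $pK^{(N-1)/2}\to\infty$.
Inside the critical window we find the limit laws of the convergence time and of the share of starting profiles that lead to an equilibrium.
The method applies to other forms of dependence.
For two players and arbitrary dependence, the transition occurs when the expected number of pure equilibria has order $\sqrt K$.
For equicorrelated Gaussian payoffs, the critical correlation is $1/(N+1)$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

When the players of a finite game take turns playing a best response, they either settle at a pure Nash equilibrium (PNE) or cycle forever.
If their interests are identical, they always settle.
If their payoffs are drawn independently and they have many actions, they almost never do.
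How much common interest does best response dynamics (BRD) need in order to converge?

\citet{MQS} proposed a model in which this question is precise.
At each action profile, the payoffs of two players are equal with probability $p$ and independent otherwise.
We call this the \emph{mixture model}.
Let $K$ be the size of the smaller action set.
Their main theorem says that BRD reaches a PNE with high probability if $\log p/\log K\to0$.
This condition fails for $p=K^{-a}$, however small $a>0$ is.
Their first two open problems ask for a description of the transition near $p=0$ and for an extension to more players.

\subsection{Our contribution}

We solve both problems.
Suppose that $N$ players move in cyclic order, that player $i$ has $K_i$ actions, and that every $K_i$ diverges, at any speed.
Put
\[
H=\frac{K_1\cdots K_N}{(K_1-1)+\dots+(K_N-1)}.
\]
In the mixture model, BRD reaches a PNE with high probability if and only if $p\sqrt H\to\infty$.
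For two players, this is the condition $p\sqrt K\to\infty$.
If $p\sqrt H\to c\in(0,\infty)$, then the probability of reaching a PNE tends to
\[
\int_0^\infty c\,e^{-cy-y^2/2}\,dy.
\]
Moreover, the share of starting profiles that lead to a PNE remains random in the limit: it converges in distribution to $c^2/(c^2+Z^2)$, with $Z$ standard normal.
Above the window, convergence takes $O(1/p)$ steps in probability.
The bound of \citet{MQS} needs a number of steps that exceeds every power of $1/p$.

These results come from a general theorem, in which the relevant parameter is $w/\sqrt H$, where $w$ is the expected number of PNE.
For two players this parameter locates the transition under \emph{every} joint law of the two payoffs.
For more players we need some conditions on the joint law.
They hold for equicorrelated Gaussian payoffs, where we find that BRD converges with high probability if and only if the correlation exceeds $1/(N+1)$.

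\subsection{Related literature}

The closest work is \citet{MQS}.
For independent payoffs, \citet{ACH} showed that two-person BRD fails to converge with high probability.
\citet{Hein} proved that, for cyclic play, independent payoffs, and fixed $N$, the convergence probability has order $H^{-1/2}$ up to a logarithmic factor. They also gave exact formulas for two players.
\citet{JSST} studied the connectivity of best-response graphs in games with many actions.
For random potential games, \citet{DG} analyzed the convergence time and \citet{CMQS} the basins of attraction.
\citet{KLZ} described the cycles of two-person BRD in independent, symmetric, antisymmetric, zero-sum, and common-interest games.

\citet{RS} studied the number of PNE under correlated Gaussian payoffs. The Gaussian estimates in Section~\ref{se:number} are of the same kind as theirs, and we include a proof only for completeness.
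Learning in games with correlated payoffs was explored numerically by \citet{PHF} and, for simultaneous best responses, by \citet{AMP}.
We know of no earlier result that locates the threshold for BRD in the mixture model or in the Gaussian model.

Several of our tools are borrowed.
We reveal payoffs along the trajectory, as \citet{MQS} do.
Comparisons with a process that ignores previously seen payoffs appear in \citet{DG}, \citet{Hein}, and \citet{AMP}.
Our task is to make such a comparison last for order $\sqrt H$ rounds under dependence, although the dynamics meets previously seen payoffs during that time.
The Poisson approximation, and the device of counting only the first event in a clump, follow \citet{AGG}.
The limit objects are known from random mappings and random trees.
See \citet{Bur} and \citet{Pit} for the predecessors of a set under a random mapping, \citet{CP} for Poisson limits of repeats, and \citet{AP} for the law of $Z^2/(c^2+Z^2)$ as the mass of a fragment of the continuum random tree.

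\subsection{Organization of the paper}

Section~\ref{se:prelim} defines the dynamics.
Section~\ref{se:number} introduces the random games and estimates their numbers of equilibria.
Section~\ref{se:BRD} states the results on BRD.
The proofs are collected in Section~\ref{se:proofs}, and Section~\ref{se:concl} lists open problems.
The appendices contain a list of symbols and the Poisson approximation theorem that we use.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$ and use $\Rightarrow$ for convergence in distribution.
Intervals of steps contain only integers.
We consider sequences of games indexed by $n$, omit the index, and take limits as $n\to\infty$.
An event holds \emph{with high probability} if its probability tends to $1$.
A sequence of $[0,\infty]$-valued random variables $X$ is \emph{tight} if $\lim_{x\to\infty}\limsup_n\Prob(X>x)=0$.
The letter $C$ denotes constants that do not depend on $n$ and may change from line to line.

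\section{Preliminaries}\label{se:prelim}

The number $N\ge2$ of players is fixed.
Player $i$ has action set $[K_i]$, with $K_i\ge2$, and receives the payoff $U^i(x)$ at the profile $x\in\mathcal A=\prod_i[K_i]$.
For $J\subseteq[N]$, set
\[
M_J=\prod_{j\in J}K_j,\qquad D_J=\sum_{j\in J}(K_j-1),\qquad M=M_{[N]},\qquad D=D_{[N]},\qquad H=\frac MD.
\]
Throughout, $K=\min_iK_i\to\infty$.
Since $\max_iK_i\le D\le N\max_iK_i$, we have $K_i/M\le1/H$ and $H\to\infty$.

An \emph{$i$-line} is a set of $K_i$ profiles that differ only in coordinate $i$.
In our games, $U^i$ almost surely has a unique maximizer on each $i$-line.
A profile is a PNE if, for every $i$, it is the maximizer of its $i$-line.

The player who acts at step $t$ is the element $i(t)$ of $[N]$ congruent to $t$ modulo $N$.
A \emph{round} consists of $N$ steps.
Given $\BRD(0)$, we let $\BRD(t)$ be the maximizer of $U^{i(t)}$ on the $i(t)$-line through $\BRD(t-1)$.
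For $N=2$ this is the dynamics of \citet{MQS}.

The line examined at a step determines the rest of the trajectory.
Suppose that step $t$ is the first to repeat a line, namely that of step $s$.
If $t-s=N$, then no action has changed since step $s$, and $\BRD(s)$ is a PNE.
Otherwise, the lines recur with minimal period $t-s\ge2N$.
In this case no PNE is ever reached, and we say that the dynamics is \emph{trapped}.

\section{Number of pure Nash equilibria in random games}\label{se:number}

The vectors $U(x)=(U^1(x),\dots,U^N(x))$, $x\in\mathcal A$, are i.i.d.\ with a law $\mu$ that may depend on $n$.
The marginals of $\mu$ are uniform on $[0,1]$.
Since only the order of each player's payoffs matters, this covers all continuous marginals.
For $U$ with law $\mu$, define
\[
\pi_J=\Ex\Big[\prod_{j\in J}(U^j)^{K_j-1}\Big],\qquad w_J=M_J\pi_J.
\]
Thus $w_J$ is the expected number of PNE of the game among the players in $J$, when the other actions are frozen.
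We have $w_\emptyset=w_{\{i\}}=1$.
Write
\[
\pi=\pi_{[N]},\qquad w=w_{[N]},\qquad h=\frac wH=D\pi.
\]
H\"older's inequality gives $\pi\le1/(D+1)$, so $0<h<1$.
Finally, let
\[
\eta=\max_{\mathcal P}\prod_{J\in\mathcal P}w_J,\qquad
\eps=\max_{i\ne j}\frac{1+w_{\{i,j\}}}{K_j},
\]
where $\mathcal P$ ranges over the partitions of $[N]$ with at least two blocks.
Note that $\eta\ge1$ and $1/K\le\eps\le2$.
We will use three conditions.
\begin{itemize}
\item[(A1)] $\eta=o(w+\sqrt H)$.
\item[(A2)] $\eps\to0$ along every subsequence on which $h\to0$.
\item[(A3)] For each $i$, the map $u\mapsto\Ex\big[\prod_{j\ne i}(U^j)^{K_j-1}\mid U^i=u\big]$ has a nondecreasing version.
\end{itemize}
The first two prevent a subgroup of players from being much more aligned than the whole group.
The third is a form of positive dependence.

\begin{remark}\label{re:two}
If $N=2$, then $K/2\le H\le K$, $\eta=1$, and $\eps\le h+1/K$.
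Hence (A1) and (A2) hold for every sequence of laws $\mu$.
\end{remark}

In the \emph{mixture model} with parameter $p=p_n\in[0,1]$, the $N$ coordinates of $U$ are equal to a single uniform variable with probability $p$, and are independent with probability $1-p$.

\begin{proposition}\label{pr:mix}
The mixture model satisfies \textup{(A1)--(A3)}, and
\[
w_J=p\,\frac{M_J}{D_J+1}+1-p.
\]
\end{proposition}

For two players, this formula is due to \citet{MQS}.

In the \emph{Gaussian model}, every player has $K$ actions and $U^i=\Phi(G_i)$.
Here $\Phi$ is the standard normal distribution function, and $(G_1,\dots,G_N)$ is a centered Gaussian vector with unit variances and all correlations equal to a fixed $\rho\in(0,1)$.

\begin{proposition}\label{pr:gauss}
The Gaussian model satisfies \textup{(A1)--(A3)}.
If $|J|=m\ge2$, then
\[
w_J=K^{a(m)+o(1)}\quad\text{and}\quad w_J=o\big(K^{a(m)}\big),
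\quad\text{where}\quad a(m)=m-\frac{m}{1+(m-1)\rho}.
\]
\end{proposition}

\section{Best Response Dynamics}\label{se:BRD}

\subsection{Convergence time and basin of the equilibria}

Let $\tau\in\{0,1,\dots,\infty\}$ be the first time at which $\BRD(t)$ is a PNE.
Its law does not depend on the starting profile.
Let $\beta$ be the fraction of profiles from which BRD reaches a PNE.
This is a function of the game, and $\Ex[\beta]=\Prob(\tau<\infty)$.

For $Z$ standard normal and $c\in(0,\infty)$, define
\[
\beta_c=\frac{c^2}{c^2+Z^2},\qquad \Psi(c)=\int_0^\infty c\,e^{-cy-y^2/2}\,dy\in(0,1).
\]
Set also $\beta_0=\Psi(0)=0$ and $\beta_\infty=\Psi(\infty)=1$.

\subsection{The mixture model}

The next theorem is our main result.

\begin{theorem}\label{th:mix}
In the mixture model with $N\ge2$ players, let $p\sqrt H\to c\in[0,\infty]$.
\begin{enumerate}[(a)]
\item We have $\beta\Rightarrow\beta_c$ and $\Prob(\tau<\infty)\to\Psi(c)$.
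\item If $c<\infty$, then $\Prob(\tau\le xN\sqrt H)\to\int_0^xc\,e^{-cy-y^2/2}\,dy$ for every $x>0$.
\item If $c=\infty$, then $p\tau$ is tight. If in addition $p\to0$, then $p\tau/N$ converges in distribution to an exponential variable with mean $1$.
\end{enumerate}
Consequently, for an arbitrary sequence $p$, we have $\Prob(\tau<\infty)\to1$ if and only if $p\sqrt H\to\infty$, and $\Prob(\tau<\infty)\to0$ if and only if $p\sqrt H\to0$.
\end{theorem}

For example, in a $K\times K$ game with $p=b/\sqrt K$, the convergence probability tends to $\Psi(b/\sqrt2)$.

\subsection{Games with Gaussian payoffs}

In the mixture model, every fixed $p>0$ suffices for convergence.
With Gaussian payoffs, a small positive correlation does not suffice, even though the expected number of PNE diverges.

\begin{theorem}\label{th:gauss}
In the Gaussian model, $\Prob(\tau<\infty)\to0$ if $\rho\le1/(N+1)$, and $\Prob(\tau<\infty)\to1$ if $\rho>1/(N+1)$.
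In the second case,
\[
\frac{\log\tau}{\log K}\to\frac{(N-1)(1-\rho)}{1+(N-1)\rho}\qquad\text{in probability.}
\]
\end{theorem}

\subsection{The general case}

Both theorems are consequences of the following one.

\begin{theorem}\label{th:gen}
Assume \textup{(A1)--(A3)} and let $w/\sqrt H\to c\in[0,\infty]$.
Then statements \textup{(a)--(c)} of Theorem~\ref{th:mix} hold, with $h$ in place of $p$.
\end{theorem}

Informally, each round finds a PNE with probability about $h$, while round $\ell$ closes a cycle with probability about $\ell/H$.
The two effects are comparable when $h\sqrt H=w/\sqrt H$ has order one.

For two players, the threshold needs no assumption on $\mu$.

\begin{theorem}\label{th:two}
Let $N=2$ and let the laws $\mu$ be arbitrary.
If $w/\sqrt H\to c_0\in[0,\infty]$, then every subsequential limit in distribution of $\beta$ is $\beta_c$ for some $c\in[c_0/2,c_0]$.
Consequently, $\Prob(\tau<\infty)\to1$ if and only if $w/\sqrt K\to\infty$, and in that case $h\tau$ is tight.
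Also, $\Prob(\tau<\infty)\to0$ if and only if $w/\sqrt K\to0$.
\end{theorem}

\section{Proofs}\label{se:proofs}

\subsection*{Proofs of Section~\ref{se:number}}

\begin{proof}[Proof of Proposition~\ref{pr:mix}]
Conditioning on whether the coordinates coincide gives $\pi_J=p/(D_J+1)+(1-p)/M_J$, which is the stated formula.
In particular, $h\ge p/2$.

If $\mathcal P$ has at least two blocks, then $\prod_{J\in\mathcal P}(D_J+1)\ge K\max_iK_i\ge KD/N$.
Expanding the product and using $M_J\ge D_J+1$, we get
\[
\prod_{J\in\mathcal P}w_J\le1+2^Np\prod_{J\in\mathcal P}\frac{M_J}{D_J+1}\le1+\frac{CpH}{K}\le1+\frac{Cw}{K}.
\]
This proves (A1).
Since $w_{\{i,j\}}\le1+pK_j$, we have $\eps\le2h+2/K$, which proves (A2).
The function in (A3) is $pu^{D-K_i+1}+(1-p)K_i/M$, which is nondecreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gauss}]
The largest eigenvalue of the covariance matrix of $(G_j)_{j\in J}$ is $1+(m-1)\rho$, with eigenvector $(1,\dots,1)$.
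Let $\alpha\in(0,1)$ be its reciprocal, so that $a(m)=m-m\alpha$.

Let $\Phi(z)=1-1/K$, so that $z^2\sim2\log K$.
On $[z,z+1]^m$ we have $\prod_j\Phi(x_j)^{K-1}\ge e^{-m}$, and the density of $(G_j)_{j\in J}$ equals $\exp(-m\alpha z^2/2+O(z))$.
Hence $\pi_J\ge K^{-m\alpha+o(1)}$.

With $\phi=\Phi'$, the same density is everywhere at most $C\prod_j\phi(x_j)^\alpha$.
Therefore $\pi_J\le C(\int\Phi^{K-1}\phi^\alpha)^m$.
Fix $x_0>0$.
For $x\ge x_0$ we have $\phi(x)\ge x_0(1-\Phi(x))$, so
\[
\int_{\mathbb R}\Phi^{K-1}\phi^\alpha\le C\,\Phi(x_0)^{K-1}+x_0^{\alpha-1}\int_0^1u^{K-1}(1-u)^{\alpha-1}\,du.
\]
The last integral is $O(K^{-\alpha})$.
Since $x_0$ can be arbitrarily large, $\pi_J=o(K^{-m\alpha})$.
This proves both estimates for $w_J$.

Condition (A1) holds because $a(1)=0$ and $a(m)/m$ is strictly increasing.
Condition (A2) holds because $a(2)<1$.
Condition (A3) holds because $(G_j-\rho G_i)_{j\ne i}$ is independent of $G_i$, and $\rho>0$.
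\end{proof}

\subsection*{Proofs of Section~\ref{se:BRD}}

We introduce a walk that remembers only the payoffs of its current profile.
We find its absorption time (Lemma~\ref{le:abs}), bound its returns (Lemma~\ref{le:spread}), couple it with BRD (Lemma~\ref{le:couple}), and show that its repeated lines have a Poisson limit (Lemma~\ref{le:pois}).

Conditions (A1) and (A2) are assumed from now on.
All our claims can be checked along subsequences, so we may suppose that either $h\to0$, in which case $\eps\to0$, or $\inf_nh>0$.
Call a sequence of positive integers $T$ \emph{admissible} if $T=O(\min\{1/h,\sqrt H\})$.
For $s<t$, put
\[
\gamma_{s,t}=\min\{1,N\eps\}^{\max\{0,\lfloor(t-s)/N\rfloor-3\}}.
\]
Every admissible $T$ satisfies
\begin{equation}\label{eq:small}
\frac{T\eta}{H}\to0,\qquad\frac{\eps T^2}{H}\to0,\qquad\sum_{1\le s<t\le NT}\gamma_{s,t}=O(T).
\end{equation}
The first relation follows from (A1).
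The other two hold when $\eps\to0$, because $T^2=O(H)$ and $\gamma_{s,t}$ decays geometrically.
They also hold when $\inf_nh>0$, because $T$ is then bounded.

\paragraph{The memoryless walk.}
Let $Y_0$ be uniform on $\mathcal A$.
At step $t\ge1$, write $i=i(t)$ and let $L_t$ be the $i$-line through $Y_{t-1}$.
Give each $y\in L_t\setminus\{Y_{t-1}\}$ a new independent sample $X_t(y)$ from $\mu$.
Let $V_t$ be the sample with the largest coordinate $i$, and let $Y_t^*$ be its profile.

Step $1$ is a \emph{move}.
Step $t\ge2$ is a move if $V_t^i>V_r^i$, where $r$ is the last move before $t$, and is a \emph{stay} otherwise.
Set $Y_t=Y_t^*$ at a move and $Y_t=Y_{t-1}$ at a stay.

The vectors $V_t$ are independent, and the sequence $V=(V_t)$ determines which steps are moves.
Given $V$ and the earlier positions, $Y_t^*$ is uniform on $L_t\setminus\{Y_{t-1}\}$.

Let $\kappa$ be the first move that is followed by $N-1$ stays.
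Call step $t$ \emph{active} if $t<\kappa+N$.
Whether $t$ is active is determined by $V_1,\dots,V_{t-1}$.

If $i(t)=i$, then $V_t$ has law $(K_i-1)(u^i)^{K_i-2}\mu(du)$.
For $J\not\ni i$, set $q_{i,J}=\Ex\big[\prod_{j\in J}(V_t^j)^{K_j-1}\big]$.
Since $0\le(K_i-1)u^{K_i-2}(1-u)\le1$ on $[0,1]$, we have
\begin{equation}\label{eq:q}
0\le q_{i,J}-(K_i-1)\pi_{J\cup\{i\}}\le\pi_J,
\qquad\text{and so}\qquad
M_J\,q_{i,J}\le w_{J\cup\{i\}}+w_J.
\end{equation}
The variable $V_t^{i(t)}$ is a maximum of $K_{i(t)}-1$ independent uniforms.
Hence, whenever $i(r)\ne i(t)$,
\begin{equation}\label{eq:pair}
\Prob\big(V_r^{i(t)}\ge V_t^{i(t)}\big)=q_{i(r),\{i(t)\}}\le\eps.
\end{equation}

Define the events
\begin{align*}
B_r&=\{V_r^{i(r)}>V_u^{i(r)}\text{ for all }u\ge1\text{ with }r-N<u<r\},\\
S_r&=\{V_r^{i(u)}>V_u^{i(u)}\text{ for all }u\text{ with }r<u<r+N\},
\end{align*}
and $E_r=B_r\cap S_r$.
If $r\ge2$ is active, then one of the previous $N-1$ steps is a move.
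Together with \eqref{eq:pair}, this gives
\begin{equation}\label{eq:B}
\{r\text{ is an active stay}\}\subseteq B_r^c,\qquad\Prob(B_r^c)\le N\eps.
\end{equation}
It follows that $E_r$ implies $\kappa\le r$.
In the other direction, $\kappa=r$ implies $S_r$.
By \eqref{eq:q}, with $i=i(r)$ and $\pi_{[N]\setminus\{i\}}\le\eta K_i/M$,
\begin{equation}\label{eq:S}
(K_i-1)\pi\le\Prob(S_r)\le(K_i-1)\pi+\eta/H.
\end{equation}

\begin{lemma}\label{le:abs}
Assume that \textup{(A3)} holds or that $N=2$.
\begin{enumerate}[(a)]
\item Let $\ell\ge1$. Under \textup{(A3)}, $\Prob(\kappa>2N\ell)\le(1-h/N^2)^\ell$. If $N=2$, then $\Prob(\kappa>2\ell)\le(1-h/2)^\ell$.
\item If $h\to0$, then there is a sequence $\lambda$, with $0\le\lambda\le h+N\eta/H$, such that $\Prob(\kappa>NT)=e^{-\lambda T}+o(1)$ for every admissible $T$. Under \textup{(A3)} one can take $\lambda=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
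Given $V_r^{i(r)}=v$, the events $B_r$ and $S_r$ are independent.
The conditional probability of $B_r$ is nondecreasing in $v$, and that of $S_r$ is the function in (A3).
Two nondecreasing functions of one random variable have nonnegative covariance.
So, under (A3),
\begin{equation}\label{eq:cheb}
\Prob(E_r)\ge\Prob(B_r)\Prob(S_r).
\end{equation}

(a) Let $i$ be a player with the most actions, and let $i(r)=i$.
Then $\Prob(S_r)\ge h/N$ by \eqref{eq:S}.
At most $D$ samples are drawn at the steps in $(r-N,r]$, and $B_r$ holds if the one with the largest coordinate $i$ is drawn at step $r$.
Thus $\Prob(B_r)\ge(K_i-1)/D\ge1/N$.
The events $E_i,E_{i+2N},\dots$ are independent, so \eqref{eq:cheb} gives the first bound.
If $N=2$, then a stay at step $r$ already implies $\kappa<r$, so $S_r$ alone implies $\kappa\le r$.
The events $S_i,S_{i+2},\dots$ are independent, which gives the second bound.

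(b) Put $\bar h=h+N\eta/H$, so that $\bar h\to0$ and $T\bar h=O(1)$.
Let $\kappa'$ be the first $r$ for which $E_r$ occurs, and let $\lambda=\sum_{r=N+1}^{2N}\Prob(E_r)\le\bar h$.
By periodicity, $\sum_{r\le NT}\Prob(E_r)=\lambda T+o(1)$.

The event $E_r$ depends only on the $V_u$ with $|u-r|<N$.
If $0<r'-r<N$, then $S_r$ and $B_{r'}$ are disjoint.
If $r'-r\ge N$, then $S_r$ and $S_{r'}$ are independent.
So $\Prob(E_r\cap E_{r'})\le\bar h^2$ for all $r\ne r'$.
Theorem~\ref{th:AGG} applies with $b_1+b_2=O(T\bar h^2)\to0$, and yields $\Prob(\kappa'>NT)=e^{-\lambda T}+o(1)$.

We always have $\kappa\le\kappa'$.
If $N=2$, then all steps up to $\kappa$ are moves, so $B_\kappa$ holds and $\kappa=\kappa'$.
Under (A3), relations \eqref{eq:B}--\eqref{eq:cheb} give
\[
\Prob(\kappa\le NT<\kappa')\le\sum_{r\le NT}\Prob(S_r\setminus E_r)\le N\eps T\bar h\to0.
\]
They also give $(1-N\eps)h\le\lambda\le\bar h$, whence $(\lambda-h)T\to0$.
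\end{proof}

The walk returns to an earlier line more easily if some players keep their actions.
The next lemma controls this effect.
For $1\le s<t$, let $F_{s,t}$ be the set of players with no move in $(s,t)$.
Let $\Gamma_{s,t}$ be the event that $t$ is active and some step in $(s,t-N]$ is a move.
Both are determined by $V_1,\dots,V_{t-1}$.

\begin{lemma}\label{le:spread}
Let $1\le s<t$, and write $F=F_{s,t}$ and $\Gamma=\Gamma_{s,t}$.
\begin{enumerate}[(a)]
\item If $t$ is active and $L_s\cap L_t$ contains a profile other than $Y_{t-1}$, then $\Gamma$ occurs.
\item Given $V$ and $Y_0,\dots,Y_s$, each of $Y_{t-1}$ and $Y_t^*$ takes any given value with probability at most $2^NM_F/M$.
\item $\Ex\big[\ind_\Gamma\ind_{\{F\ne\emptyset\}}M_F\mid V_1,\dots,V_s\big]\le C\eta\gamma_{s,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $(s,t-N]$ contains no move.
Then player $i=i(t)$ has no move in $(s,t)$, and every other player has at most one.
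If $i(s)\ne i$, then all profiles of $L_s$ have the same coordinate $i$ as $Y_{t-1}$, so $L_s\cap L_t\subseteq\{Y_{t-1}\}$.
If $i(s)=i$ and the lines meet, then they are equal, so nobody moves in $(s,t)$.
This gives $\kappa\le t-N$, and $t$ is not active.

(b) Under this conditioning, the coordinates of the walk evolve independently.
After a move of player $j$, coordinate $j$ takes any given value with probability at most $1/(K_j-1)\le2/K_j$.
The same bound holds for coordinate $i(t)$ of $Y_t^*$.

(c) On $\Gamma$, no $N-1$ consecutive steps before $t$ are all stays.
So the first move $u$ after $s$ satisfies $u<s+N$.
Moreover, the window $[u,u+N)$ lies in $(s,t)$ and contains at least two moves.
We sum over the value of $u$, over the pattern of moves and stays in the window, and over a player $j\in F$.
There are at most $N^22^N$ choices.
Fix one.

Cut the window just before each move.
This partitions the players into blocks $\{i_b\}\cup J_b$, at least two in number, where $i_b$ moves and the players in $J_b$ then stay.
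For each block, the pattern requires that the vector drawn at the move wins the comparisons of the players in $J_b$.
These requirements are independent, have probabilities $q_{i_b,J_b}$, and involve only $V_u,\dots,V_{u+N-1}$.
Also $F\subseteq\bigcup_bJ_b$, so $M_F\le\prod_bM_{J_b}$.
By \eqref{eq:q},
\[
\prod_bM_{J_b}\,q_{i_b,J_b}\le\prod_b\big(w_{J_b\cup\{i_b\}}+w_{J_b}w_{\{i_b\}}\big)\le2^N\eta,
\]
because each term in the expansion corresponds to a partition with at least two blocks.

Finally, by \eqref{eq:B}, $j\in F$ requires $B_r^c$ at every step $r\in[s+3N,t)$ of player $j$.
There are at least $\lfloor(t-s)/N\rfloor-3$ such steps.
These events are independent of each other and of $V_1,\dots,V_{u+N-1}$.
They contribute a factor of at most $\gamma_{s,t}$.
\end{proof}

\paragraph{Several walks.}
To compute the moments of $\beta$, fix $k\ge1$ and an admissible $T$, and take $k$ independent copies of the walk.
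From now on, $V$ denotes the vectors of all copies.
Run the copies one after another, each for at most $NT$ steps.
A copy \emph{halts} at the first step whose line has already been used, by itself or by an earlier copy.
The steps before it halts are \emph{executed}, and their lines become \emph{used}.
Since $L_{\kappa+N}=L_\kappa$, every executed step is active.

A \emph{pair} $(s,t)$ consists of two distinct steps, each among the first $NT$ of its copy, with $s$ coming first in this order.
We omit the labels of the copies.
If $s$ and $t$ belong to different copies, then $Y_{t-1}$ and $Y_t^*$ are each uniform, given $V$ and the earlier copies.
In this case we let $F_{s,t}=\emptyset$ and $\gamma_{s,t}=0$, and we let $\Gamma_{s,t}$ be the sure event.

Let $\mathcal S$ be a set of profiles that is determined by $Y_s$ and has nonrandom size, and let $g\ge0$.
Lemma~\ref{le:spread}(b) and (c) give
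\begin{equation}\label{eq:key}
\Ex\big[\ind_{\Gamma_{s,t}}\ind_{\{Y_{t-1}\in\mathcal S\}}\,g(V_s,V_t)\big]\le C(1+\eta\gamma_{s,t})\frac{|\mathcal S|}{M}\,\Ex[g(V_s,V_t)],
\end{equation}
and the same holds with $Y_t^*$ in place of $Y_{t-1}$.
In particular, by Lemma~\ref{le:spread}(a),
\begin{equation}\label{eq:repeat}
\Prob(t\text{ is active and }L_s=L_t)\le C(1+\eta\gamma_{s,t})/H.
\end{equation}

\begin{lemma}\label{le:couple}
The $k$ walks can be coupled with one random game so that their starting profiles are independent of the game and, with high probability, each walk agrees at all its executed steps with the BRD from the same starting profile.
\end{lemma}

\begin{proof}
\emph{Construction.}
Explore the game along the $k$ trajectories of BRD, with the same halting rule.
For each new line, reveal only its maximizer and the full payoff vector of that maximizer.
Call these maximizers \emph{known}.
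Given what has been revealed, the vectors of the other profiles are independent, and $U(y)$ has law $\mu(\cdot\mid Q_y)$.
Here $Q_y$ is the set of vectors whose coordinate $j$ lies below the maximum of $U^j$ on the $j$-line through $y$, for every $j$ such that this line has been explored.

Suppose that the two explorations have agreed so far, and that a step $t$ of player $i$ is executed.
We generate the vectors on $L_t$ as follows.
A known profile keeps its vector.
An unknown profile $y\ne Y_{t-1}$ receives $X_t(y)$ if $X_t(y)\in Q_y$, and otherwise receives an independent \emph{substitute} with law $\mu(\cdot\mid Q_y)$.
The profile $Y_{t-1}$ can be unknown only at the first step of a copy, and then it receives an independent sample from its conditional law.
These vectors have the correct conditional law.
We record the maximizer and its vector, and discard the rest.

The step \emph{succeeds} if the maximizer is $Y_t$ and its vector is $V_r$, where $r\le t$ is the last move.
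After a failure, we finish the exploration with independent randomness.
At the end, we draw the game from its conditional law.
It remains to bound the probability of a first failure.

\emph{First steps.}
The starting profile of a copy lies on a used line with probability at most $kNT/H$.
If it does not, then its vector has law $\mu$, and beats $V_1$ in coordinate $1$ with probability $1/K_1$.
Both probabilities vanish, so we disregard these events.

\emph{Other causes of failure.}
Before the first failure, each known profile is $Y_s$ for an executed move $s$, and its vector is $V_s$.
Also, the maximum on a used line $L_s$ is at least $V_s^{i(s)}$.
Step $t$ succeeds if the best vector on $L_t\setminus\{Y_{t-1}\}$ is still $V_t$, located at $Y_t^*$.
So a first failure at $t$ requires an earlier executed step $s$, of a player $j\ne i$, such that $L_s\cap L_t=\{y\}$ with $y\ne Y_{t-1}$, and one of the following holds:
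\begin{enumerate}[(i)]
\item $Y_t^*=Y_s$, which covers the case where $Y_t^*$ is known;
\item $Y_t^*\in L_s$ and $V_t^j\ge V_s^j$, which covers the case where $V_t$ is replaced;
\item $y=Y_s$ and $V_s^i\ge V_t^i$, which covers the case where a known vector beats $V_t$;
\item $y$ receives a substitute whose coordinate $i$ exceeds $V_t^i$.
\end{enumerate}
In each case $\Gamma_{s,t}$ occurs, by Lemma~\ref{le:spread}(a).
We apply \eqref{eq:key}.
By \eqref{eq:pair}, the product $|\mathcal S|\,\Ex[g]$ is at most $1$ in case (i), $K_j\eps$ in case (ii), and $K_i\eps$ in case (iii).
Each of these is at most $\eps D$.

In case (iv), the sample $X_t(y)$ falls outside $Q_y$, and the substitute beats the other $K_i-2$ samples.
Given the past, this has probability at most
\[
\min\Big\{1,\ \frac{1-\mu(Q_y)}{\mu(Q_y)(K_i-1)}\Big\}\le\sum_{s}f\big(V_s^{i(s)}\big),
\qquad
f(v)=\frac{2(1-v)}{K_i-1}+\ind_{\{v<1-1/(2N)\}}.
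\]
The sum runs over the used lines $L_s$ through $y$, of which there are fewer than $N$.
To check the inequality, note that $1-\mu(Q_y)\le\sum_s(1-V_s^{i(s)})$, and that this is at most $1/2$ when all the indicators vanish.
Now $L_t$ meets $L_s$ only if $Y_{t-1}$ agrees with $Y_s$ outside coordinates $i$ and $j$.
So we apply \eqref{eq:key} with $|\mathcal S|=K_iK_j$ and $g=f(V_s^j)$, and find
\[
K_iK_j\,\Ex[f(V_s^j)]\le4+K_iK_j\,e^{-(K_j-1)/(2N)}\le4+\frac{CK_i}{K_j}\le C\eps D.
\]

Summing over pairs, the probability of a first failure from these four causes is at most
\[
\frac{C\eps}{H}\sum_{(s,t)}(1+\eta\gamma_{s,t})\le\frac{C\eps(T^2+T\eta)}{H}.
\]
This tends to $0$ by \eqref{eq:small}.
\end{proof}

Call a pair $(s,t)$ with $i(s)=i(t)$ a \emph{collision} if $Y_{s-1}$ and $Y_{t-1}$ differ in coordinate $i(t)$ and in no other coordinate.
Equivalently, $L_s=L_t$ and $Y_{s-1}\ne Y_{t-1}$.

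\begin{lemma}\label{le:pois}
Let $w=O(\sqrt H)$ and $T=\lceil A\sqrt H\rceil$, with $A>0$ fixed.
There is a random set $\mathcal C$ of pairs, independent of $V$, with the following properties.
\begin{enumerate}[(a)]
\item With high probability, a pair of active steps is a collision if and only if it belongs to $\mathcal C$, and no pair of active steps with $L_s=L_t$ contains the first step of a copy.
\item When times are divided by $N\sqrt H$, the set $\mathcal C$ converges in distribution to a Poisson process of unit intensity on the lexicographically increasing pairs of points of $[k]\times[0,A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each step $t$, toss an independent coin that shows heads with probability $1/K_{i(t)}$.
Define an action $\xi_t$ of player $i(t)$ as follows.
At a stay, $\xi_t$ is an independent uniform action.
At a move, $\xi_t$ is the player's old action if the coin shows heads, and the new action otherwise.
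For $-N<t\le0$, let $\xi_t$ be coordinate $i(t)$ of $Y_0$.
Given $V$ and the past, $\xi_t$ is uniform.
Hence the $\xi_t$ are independent, uniform, and independent of $V$.

Let $\hat Y_t$ be the profile formed by $\xi_{t-N+1},\dots,\xi_t$, and let $\mathcal C$ be the set of collisions of $\hat Y$.
If $i(s)=i(t)=i$, then $\hat Y_{s-1}$ and $\hat Y_{t-1}$ are independent and uniform, so
\begin{equation}\label{eq:mean}
\Prob((s,t)\in\mathcal C)=(K_i-1)/M.
\end{equation}

(a) Call a step \emph{irregular} if it is a stay or its coin shows heads.
Let $R_{s,t}$ be the event that $s$ and $t$ are active and that one of the $N$ steps preceding $s$, or one of the $N$ steps preceding $t$, in the respective copy, is irregular.
By \eqref{eq:B}, $\Prob(R_{s,t})\le C\eps$.
If both steps are active and $R_{s,t}$ fails, then $Y_{s-1}=\hat Y_{s-1}$ and $Y_{t-1}=\hat Y_{t-1}$.
So it suffices to exclude collisions of either process on $R_{s,t}$.

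The coins are independent of the walks, so Lemma~\ref{le:spread} gives
\[
\Prob(R_{s,t},\ L_s=L_t)\le C(\eps+\eta\gamma_{s,t})/H.
\]
For $\hat Y$, let $O_{s,t}$ be the event that every player has a move in $[s,t-2N]$. For steps of different copies, let it be the sure event.
Each coordinate of $\hat Y_{t-1}$ is either an independent uniform action or an action held by the walk at a time not earlier than $t-2N$.
Condition on $V$, on the coins, and on everything before step $s$.
On $O_{s,t}$, these coordinates are independent, and coordinate $j$ takes any given value with probability at most $2/K_j$.
Hence
\[
\Prob(R_{s,t},\ O_{s,t},\ (s,t)\in\mathcal C)\le C\eps/H.
\]
As in the last paragraph of the proof of Lemma~\ref{le:spread}, $\Prob(t\text{ is active},\ O_{s,t}^c)\le N\gamma_{s,t}$.
This event depends only on $V$.
By \eqref{eq:mean}, its intersection with $\{(s,t)\in\mathcal C\}$ has probability at most $N\gamma_{s,t}/H$.

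The three bounds, summed over all pairs, give $O((\eps T^2+T\eta)/H)$, which tends to $0$.
The claim about first steps follows from \eqref{eq:repeat} and \eqref{eq:small}, since only $O(T)$ pairs contain a first step.

(b) The event $(s,t)\in\mathcal C$ consists of the equalities $\xi_{s-d}=\xi_{t-d}$ for $1\le d<N$, and the inequality $\xi_{s-N}\ne\xi_{t-N}$.
Consider two distinct pairs.
If they share an equality, then one is obtained by shifting both steps of the other forward by some $d\in[N-1]$.
The inequality of the shifted pair then contradicts an equality of the other pair.
If they share no equality, then each player's variables are subject to at most two distinct equalities, and all the equalities are independent.
In both cases,
\[
\Prob\big((s,t),(s',t')\in\mathcal C\big)\le\frac{K_{i(t)}K_{i(t')}}{M^2}\le4\,\Prob((s,t)\in\mathcal C)\,\Prob((s',t')\in\mathcal C).
\]
Declare two pairs neighbors if their events involve a common variable $\xi_u$.
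There are $O(T^2)$ pairs, each with $O(T)$ neighbors.
So Theorem~\ref{th:AGG} applies with $b_1+b_2=O(T^3/H^2)\to0$.
By \eqref{eq:mean}, two distinct rounds carry total mean $D/M=1/H$.
This is also the area that they occupy after rescaling, so the mean measures converge to Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:gen} and~\ref{th:two}]
By Remark~\ref{re:two}, the lemmas apply under the hypotheses of either theorem.
Write $c_0$ for the limit of $w/\sqrt H=h\sqrt H$.

\emph{The case $c_0=\infty$.}
Take $k=1$, integers $\ell=O(1/h)$, and $T=\ell+1$.
Then $T$ is admissible and $T^2=o(H)$.
By \eqref{eq:repeat} and \eqref{eq:small}, with high probability no active step $t\le NT$ repeats a line.
If the coupling also succeeds, then BRD follows the walk up to time $\min\{\kappa+N-1,NT\}$.
In that event, $\tau\le N\ell$ if and only if $\kappa\le N\ell$.
Therefore
\[
\Prob(\tau>N\ell)=\Prob(\kappa>N\ell)+o(1).
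\]
By Lemma~\ref{le:abs}(a), $h\tau$ is tight.
Hence $\Ex[\beta]\to1$ and $\beta\Rightarrow1$.
If (A3) holds and $h\to0$, then Lemma~\ref{le:abs}(b) gives the exponential limit.

\emph{The case $c_0<\infty$.}
Now $h\to0$ and $\eta=o(\sqrt H)$.
Under (A3), put $c=c_0$.
For $N=2$ without (A3), pass to a subsequence on which $\lambda\sqrt H$ has a limit $c$.
By Lemma~\ref{le:abs}(b), $c\le c_0$, and $\kappa/(N\sqrt H)$ converges in distribution to an exponential variable of rate $c$, which is infinite if $c=0$.
For $N=2$, Lemma~\ref{le:abs}(a) then gives $c\ge c_0/2$.

Fix $k$ and $A$, and work on the high-probability events of Lemmas~\ref{le:couple} and~\ref{le:pois}.
Suppose that a copy halts at an active step $t$, because $L_t=L_s$ for an executed step $s$.
Neither $s$ nor $t$ is a first step.
If $Y_{s-1}=Y_{t-1}$, then $L_{s-1}=L_{t-1}$, and the copy would have halted earlier.
So $(s,t)$ is a collision.
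Conversely, every collision repeats a line.
Thus a copy halts at the earlier of $\kappa+N$ and the first $t$ such that $(s,t)\in\mathcal C$ for some executed $s$.

There are three ways to halt, and Section~\ref{se:prelim} gives their meaning for BRD.
A copy that halts at $\kappa+N$ has reached a PNE, with $\tau=\kappa$.
A copy that collides with an earlier copy has the same fate as that copy.
A copy that collides with itself is trapped.
So, if all copies halt, then all $k$ trajectories reach a PNE if and only if no copy halts by colliding with itself.

The rescaled set $\mathcal C$ and the rescaled times $\kappa$ of the copies are independent, so they converge jointly.
The halting rule depends only on the order of the finitely many times involved, and in the limit these times are almost surely distinct.
We may therefore apply the rule to the limit objects.
In the limit, some copy fails to halt by time $A$ with probability at most $ke^{-A^2/2}$, so we may then let $A\to\infty$.

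Suppose that, in the limit, the earlier copies have run for a total time $y$.
The Poisson points whose later coordinate belongs to the next copy are independent of that history.
At its own time $x$, this copy reaches a PNE at rate $c$, meets an earlier copy at rate $y$, and meets itself at rate $x$.
Taking $k=1$ proves statement (b) and shows that $\Prob(\tau<\infty)\to\Psi(c)$.
If $c=0$, this also gives $\beta\Rightarrow0$.

Let $c>0$.
The probability that all $k$ trajectories reach a PNE is $\Ex[\beta^k]$.
If the first copy reaches a PNE at time $x$, then the remaining copies face the same problem with $c+x$ in place of $c$.
Hence $\Ex[\beta^k]\to m_k(c)$, where
\begin{equation}\label{eq:rec}
m_0=1,\qquad m_k(c)=\int_0^\infty c\,e^{-cx-x^2/2}\,m_{k-1}(c+x)\,dx.
\end{equation}
The variable $\beta_c$ has density
\[
f_c(b)=\frac{c}{\sqrt{2\pi b^3(1-b)}}\exp\Big(\frac{c^2}{2}-\frac{c^2}{2b}\Big),\qquad0<b<1,
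\]
where, in this display and the next, $\pi$ is the usual constant.
Substituting $u=c+x$, we get
\[
\int_0^\infty c\,e^{-cx-x^2/2}f_{c+x}(b)\,dx
=\frac{c\,e^{c^2/2}}{\sqrt{2\pi b^3(1-b)}}\int_c^\infty u\,e^{-u^2/(2b)}\,du=b\,f_c(b).
\]
Multiplying by $b^{k-1}$ and integrating shows that $\Ex[\beta_c^k]$ satisfies \eqref{eq:rec}.
So $\Ex[\beta^k]\to\Ex[\beta_c^k]$ for every $k$.
Since $0\le\beta\le1$, it follows that $\beta\Rightarrow\beta_c$.

The equivalences in Theorem~\ref{th:two} follow by passing to subsequences on which $w/\sqrt H$ converges in $[0,\infty]$, because $K/2\le H\le K$ and $0<\Psi(c)<1$ for $0<c<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
By Proposition~\ref{pr:mix}, conditions (A1)--(A3) hold and
\[
h=p\,\frac{D}{D+1}+\frac{1-p}{H}.
\]
Thus $w/\sqrt H=h\sqrt H\to c$, and $h\sim p$ if $c=\infty$.
Theorem~\ref{th:gen} gives (a)--(c).
The equivalences follow by passing to subsequences.
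\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Here $H\sim K^{N-1}/N$, and $a(N)>(N-1)/2$ if and only if $\rho>1/(N+1)$.
By Proposition~\ref{pr:gauss}, $w/\sqrt H$ tends to $\infty$ if $\rho>1/(N+1)$ and to $0$ otherwise.
At $\rho=1/(N+1)$ this uses the estimate $w=o(K^{a(N)})$.
Theorem~\ref{th:gen} now gives the two limits.

In the convergent case, $1/h=K^{N-1-a(N)+o(1)}\to\infty$, and $h\tau/N$ has an exponential limit.
Hence $\log\tau/\log K\to N-1-a(N)$ in probability, which is the stated value.
\end{proof}

\section{Conclusions and open problems}\label{se:concl}

In the games studied here, BRD converges with high probability exactly when the expected number of PNE is much larger than $\sqrt H$.
The mixture model and the Gaussian model differ only in how much dependence they need to produce that many equilibria.
We leave the following questions open.
\begin{enumerate}[(i)]
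\item Our constants grow exponentially with $N$. Does Theorem~\ref{th:mix} hold when $N$ diverges, for instance with two actions per player?
\item For arbitrary two-person dependence, Theorem~\ref{th:two} determines $c$ from $w$ only within a factor of two. Which values in $[c_0/2,c_0]$ occur?
\item Conditions (A1) and (A2) can fail when a proper subgroup of players is strongly aligned. What replaces $\sqrt H$ in that case?
\item Above the window, how fast does the probability of being trapped vanish?
\end{enumerate}

\appendix

\section{List of symbols}

\begin{tabular}{p{.17\textwidth}p{.76\textwidth}}
$B_r,S_r,E_r$ & comparison events, defined before \eqref{eq:B}\\
$D,M,H$ & $\sum_i(K_i-1)$, $\prod_iK_i$, and $M/D$\\
$F_{s,t}$ & players with no move in $(s,t)$\\
$h$ & $w/H$\\
$K$ & $\min_iK_i$\\
$L_t,Y_t$ & line and position of the memoryless walk at step $t$\\
$V_t,Y_t^*$ & best new sample at step $t$, and its profile\\
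$w,w_J$ & expected number of PNE in the game, and in a subgame\\
$\beta$ & share of profiles from which BRD reaches a PNE\\
$\Gamma_{s,t}$ & event that $t$ is active and $(s,t-N]$ contains a move\\
$\gamma_{s,t}$ & decay factor, defined before \eqref{eq:small}\\
$\eps,\eta$ & measures of dependence within subgroups, Section~\ref{se:number}\\
$\kappa$ & first move of the walk that is followed by $N-1$ stays\\
$\pi_J$ & probability that a profile is a best response for all players in $J$\\
$\tau$ & first time at which BRD is at a PNE
\end{tabular}

\section{Poisson approximation}

We use the following case of \citet[Theorem~2]{AGG}.

\begin{theorem}\label{th:AGG}
Let $(I_\alpha)$ be a finite family of indicator variables.
For each $\alpha$, let $\mathcal N_\alpha\ni\alpha$ be a set of indices such that $I_\alpha$ is independent of $(I_{\alpha'})_{\alpha'\notin\mathcal N_\alpha}$.
Put
\[
b_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\Ex[I_\alpha]\,\Ex[I_{\alpha'}],\qquad
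b_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\Ex[I_\alpha I_{\alpha'}].
\]
Then the total variation distance between $(I_\alpha)$ and a family of independent Poisson variables with the same means is at most $4(b_1+b_2)$.
\end{theorem}

\end{document}
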